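# Minimax Regret for Joint Pricing and Inventory Control with Censored Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Zhou (2024) determined the regret of joint pricing and inventory control from censored sales when the noise is additive and orders arrive at once with no fixed cost. Han et al. (2026b) added contexts, and left open both dynamic inventory states and demand laws beyond additive noise. We settle these two questions for demand that is Lipschitz in the price. We allow carry-over, any lead time and any nondecreasing ordering cost, and we compete with the optimal dynamic policy.

Without contexts, the minimax regret is $\widetilde\Theta(T^{2/3})$ if the price acts on the location and scale of demand, which covers additive and multiplicative noise. It is $\widetilde\Theta(T^{3/4})$ if the price may also change the shape of demand. With $d$-dimensional, $\alpha$-Hölder contexts, the exponents are $\frac{d+2\alpha}{d+3\alpha}$ and $\frac{d+3\alpha}{d+4\alpha}$. Smoothness does not remove the $T^{2/3}$ barrier: with a fixed ordering cost, it is present even for linear demand with known additive noise.

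The upper bound recovers the unobserved lost-sales penalty from the lower tail of demand, and shows that an optimal policy can be taken to expose this tail at every price but the highest.

## 1 Introduction

A firm sells one product over $T$ periods. In each period it places an order, which arrives $L$ periods later, and posts a price $p_t$. A random demand $D_t$, whose law depends on $p_t$, is served from the available stock $y_t$. Leftovers are carried over at a cost, and unmet demand is lost at a penalty $b$ per unit. The firm does not know the demand laws and sees only its sales $\min\{D_t,y_t\}$. It therefore does not observe its own profit, and the hidden term $b(D_t-y_t)^+$ depends on the price.

Existing guarantees for this problem assume that the price only shifts demand, and that the best decision solves a one-period problem. The first assumption excludes multiplicative noise. The second fails once there is a fixed ordering cost or a lead time, because the optimal price then depends on the stock on hand and on order. We remove both assumptions.

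### 1.1 Contributions

We give one algorithm for every lead time and every nondecreasing ordering cost, and compare it with the best policy that knows the demand laws. The table shows the results without contexts.

| Setting | Regret | Reference |
|---|---|---|
| Additive noise, smooth curve, $L=0$, no fixed cost | $\widetilde\Theta(T^{3/5})$ | Chen et al. (2024) |
| Fixed cost, backlogging, parametric curve | $\widetilde\Theta(\sqrt T)$ | Chen et al. (2022) |
| Location–scale demand, any ordering cost, any $L$ | $\widetilde O(T^{2/3})$ | Theorem 2.4 |
| Multiplicative noise, known analytic curve, no ordering cost | $\Omega(T^{2/3})$ | Theorem 2.6 |
| Linear curve, known additive noise, fixed cost | $\Omega(T^{2/3})$ | Theorem 3.1 |
| General demand, any ordering cost, any $L$ | $\widetilde O(T^{3/4})$ | Theorem 2.5 |
| General demand, no ordering cost | $\Omega(T^{3/4})$ | Theorem 2.6 |

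Theorems 2.4–2.6 are proved with contexts. For location–scale demand we obtain the exponent $\frac{d+2\alpha}{d+3\alpha}$, which Han et al. (2026b) obtained for additive noise without carry-over. Carry-over, lead times, fixed costs and price-dependent scale therefore leave this exponent unchanged, whereas price-dependent shape raises it.

To our knowledge, these are the first regret bounds against the optimal policy for pricing under censored demand with a fixed cost or a lead time. The lower bounds also show that the rates in the first two rows do not extend to these models.

### 1.2 Techniques and challenges

All terms of the Bellman equation but one are integrals of the demand distribution function below the stock level, and sales reveal that part of the distribution. The exception is the mean demand, which enters through the penalty. Measuring it directly requires overstocking at every price, and this leads to regret $T^{3/4}$. Three observations give $T^{2/3}$ for location–scale demand.

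First, the mean is a linear combination of two integrals of low quantiles, with a coefficient that does not depend on the price. This coefficient can be learned by overstocking at a single price.

Second, the low quantiles must be visible. This is not automatic, since a policy facing a fixed cost or a lead time may spend many periods with little stock. We show that if a stockout is nearly certain, then raising the price does not hurt. An optimal policy can thus be taken either to expose the lower tail or to post the highest price.

Third, the value function is in general not concave, but a coupling shows that it is Lipschitz uniformly in the horizon. We impose the same constant on our optimistic value functions. Their errors then reduce to one-dimensional integrals, so the dimension of the inventory state does not affect the exponent.

In the lower bounds, the only informative decisions are costly ones. With a fixed cost, the firm must decide whether operating is better than shutting down. The value of shutting down depends on demand at the highest price, which a well-run system never observes.

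### 1.3 Model and objectives

The firm knows the horizon $T\ge2$, the price range $\mathcal P=[p_0,1]$ with $0\le p_0<1$, the lead time $L\ge0$, and a capacity $U\ge L+1$. It also knows a holding cost $h\ge0$, a penalty $b>0$, and a nondecreasing ordering cost $c:[0,U]\to[0,\infty)$ with $c(0)=0$. The main example is a fixed cost plus a linear cost.

A state is a vector $s=(s(0),\dots,s(L))$ in $\mathcal S=\{s\ge0:|s|\le U\}$, where $|\cdot|$ is the $\ell_1$ norm. Here $s(0)$ is the stock on hand and $s(i)$ arrives in $i$ periods. The initial state is $s_1=0$. Period $t$ runs as follows.

1. The firm sees a context $x_t\in[0,1]^d$, drawn independently from an unknown law $P$. The case $d=0$ has no contexts.
2. It chooses an order $q_t\in[0,U-|s_t|]$ and a price $p_t\in\mathcal P$. With $e_L$ the last coordinate vector, set $z_t=s_t+q_te_L$ and $y_t=z_t(0)$.
3. Demand $D_t$ is drawn from the distribution function $F_{x_t,p_t}$. The firm observes $O_t=\min\{D_t,y_t\}$, keeps $I_t=y_t-O_t$, and earns
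$$\Pi_t=p_tO_t-hI_t-b(D_t-O_t)-c(q_t).$$
4. The next state is $\Phi(z_t,I_t)$, where $\Phi(z,v)=(v+z(1),z(2),\dots,z(L),0)$ if $L\ge1$, and $\Phi(z,v)=v$ if $L=0$.

Let $Q_{x,p}$ and $m_{x,p}$ be the quantile function and the mean of $F_{x,p}$. Let $\ell_{x,p}(y)=\int_0^yF_{x,p}(u)\,du$ be the expected leftover. For known constants $\rho,\Lambda\ge1$ and $\alpha\in(0,1]$, we use the following conditions.

- **(A1)** Each $F_{x,p}$ has a density on $[0,1]$ bounded by $\rho$.
- **(A2)** $\sup_u|F_{x,p}(u)-F_{x',p'}(u)|\le\Lambda\bigl(|p-p'|+\|x-x'\|_\infty^\alpha\bigr)$.
- **(A3)** A higher price lowers demand: $F_{x,p}(u)$ is nondecreasing in $p$.
- **(A4)** For all $x,p$, there are $\gamma\in\mathbb R$ and $\sigma>0$ with $Q_{x,p}=\gamma+\sigma Q_{x,1}$.

The class $\mathcal D$ of *general* instances is defined by (A1)–(A3). The class $\mathcal D_{\rm ls}$ of *location–scale* instances also satisfies (A4). Without contexts, (A4) is the additive–multiplicative model $D=\gamma(p)+\sigma(p)\xi$ (Young, 1978; Petruzzi and Dada, 1999), with $\gamma$, $\sigma$ and the law of $\xi$ all unknown.

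Let $V_k(s)$ be the supremum of the expected profit over $k$ periods from state $s$. The supremum is over all non-anticipating policies that know the instance and observe past demands in full. The regret of a learning policy is
$$R_T=V_T(0)-\mathbb E\sum_{t=1}^T\Pi_t .$$

We put $\nu=d/\alpha$. The symbols $\lesssim$ and $O(\cdot)$ hide a factor that may depend on $d$ and $\alpha$, and is otherwise polynomial in $L,U,\rho,\Lambda,h,b,1/b$ and $c(U)$.

### 1.4 Related work

The closest papers treat additive noise with no lead time and no fixed cost. Chen, Chao and Shi (2021) gave nonparametric algorithms for this setting. Chen, Wang and Zhou (2024) obtained $\widetilde O(\sqrt T)$ for concave profit and the tight rate $\widetilde\Theta(T^{3/5})$ for smooth profit. Han et al. (2026a, 2026b) added contexts.

The last of these papers corrects for the hidden penalty with one low quantile, and Lemma 2.1 extends that idea to an unknown scale. Its hypotheses are not nested with ours: it needs a lower bound on the density near certain quantiles, and we need (A3).

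For known demand, lost-sales pricing with a fixed cost is studied by Chen, Ray and Song (2006). Chen et al. (2022) learn the optimal policy under backlogging, where demand is observed. Without pricing, Yuan, Luo and Shi (2021) treat fixed costs, and Agrawal and Jia (2019) treat lead times against base-stock policies. Yang and Shi (2023) find that convex inventory costs force costly overstocking. Zhang, Wang and Luo (2026) learn prices when inventory is exogenous and there is no penalty. We use their threshold estimator and their way of summing its confidence widths.

Our planning step is optimistic value iteration (Azar, Osband and Munos, 2017). Its Lipschitz envelope is a variant of the span clipping of Fruit et al. (2018) and Hong et al. (2024). The lower bounds use the revealing-action principle of partial monitoring (Cesa-Bianchi, Lugosi and Stoltz, 2006).

## 2 Main regret results

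### 2.1 Representation and structure

Define
$$C_0=1+b+h\bigl(L+2\rho(U+1)\bigr),\qquad \Gamma=1+b+h+C_0,$$
$$\tau=\frac b{2\rho\Gamma},\qquad\kappa=\frac{\tau^2}{4\rho},\qquad\bar\theta=\frac{4\rho}{\kappa^2}.$$
Let $G_{x,p}(v)=\int_0^vQ_{x,p}$ and $\Delta_{x,p}=G_{x,p}(\kappa)-2G_{x,p}(\kappa/2)$. The three lemmas of this section are proved in Appendix A.

**Lemma 2.1 (Representation lemma).** *Under (A1), we have $1/\bar\theta\le\Delta_{x,p}\le1$. For $v\in(0,1)$,*
$$G_{x,p}(v)=\max_{u\ge0}\{vu-\ell_{x,p}(u)\},$$
*and the maximum is attained at $Q_{x,p}(v)$. If (A4) also holds, then for every $x$ there is $\theta_x\in[0,\bar\theta]$ such that*
$$m_{x,p}=\frac{G_{x,p}(\kappa)}\kappa+\theta_x\Delta_{x,p}\qquad\text{for all }p\in\mathcal P.$$

Let $\mathcal V$ be the set of functions on $\mathcal S$ that are $C_0$-Lipschitz for $|\cdot|$.

**Lemma 2.2 (Lipschitz values).** *Under (A1), $V_k\in\mathcal V$ for every $k$.*

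Fix $V\in\mathcal V$, $z\in\mathcal S$ and a price $p$. Put $y=z(0)$ and
$$g(v)=V(\Phi(z,v))-(p+b+h)v,\qquad 0\le v\le y .$$
The function $g$ is $\Gamma$-Lipschitz. The expected profit before ordering costs, plus the expected value of $V$ at the next state, equals
$$\begin{aligned}B_{x,p}V(z)&=(p+b)y-b\,m_{x,p}+\mathbb E\,g\bigl((y-D)^+\bigr)\\&=(p+b)y-b\,m_{x,p}+g(0)+\int_0^yg'(y-u)F_{x,p}(u)\,du,\end{aligned}\tag{1}$$
where $D\sim F_{x,p}$.

**Lemma 2.3 (The lower tail can be exposed at no loss).** *Assume (A1)–(A4). For all $V\in\mathcal V$, $z$, $x$ and $p$, there is a price $p'\ge p$ such that $B_{x,p'}V(z)\ge B_{x,p}V(z)$ and either $p'=1$ or $F_{x,p'}(z(0))\ge\tau$.*

### 2.2 Location–scale demand

#### 2.2.1 Preliminaries

The algorithm has an integer parameter $M$, and we set $\varepsilon=1/M$. Grid prices, grid quantities and grid states are those whose coordinates lie in $\varepsilon\mathbb Z$. The sets of grid prices and grid states are $\mathcal P_\varepsilon$ and $\mathcal S_\varepsilon$.

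Partition $[0,1]^d$ into $N=\lceil M^{1/\alpha}\rceil^d$ equal cubes, called cells. A subscript $A$ in place of $x$ refers to the center of the cell $A$. Put $\iota=\log(4UNM^2T^2)$.

The second parameter is a set $\mathcal E\subseteq\mathcal P_\varepsilon$ containing $1$. These are the prices at which the algorithm overstocks on purpose.

#### 2.2.2 The algorithm

The algorithm uses a set of admissible pairs $(y,p)$, an estimate $\widehat B$ of (1), and a bonus $\beta$. All three are defined in Section 2.2.3.

> **Algorithm 1.**
>
> **Calibration.** Let $n=N|\mathcal E|M^2$. In the first $L+n$ periods, order $U-|s_t|$. In the first $L$ of them, post price $1$ and record nothing. In the other $n$, cycle through the prices of $\mathcal E$ on successive visits to each cell. Let $n_A$ be the number of these visits to $A$, and set $\widehat P(A)=n_A/n$.
>
> **Planning.** Split the remaining periods into episodes of length $M$, the last possibly shorter. At the start of each episode, update the estimates and set $\widehat V_0=0$. For $k=1,\dots,M$, define
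> $$\widehat J_k(s,A)=\max_{q,p}\bigl\{-c(q)+\widehat B_{A,p}\widehat V_{k-1}(z)+\beta_{A,p}(z(0))\bigr\}\qquad(s\in\mathcal S_\varepsilon),$$
> $$\widehat V_k(s)=\min_{s'\in\mathcal S_\varepsilon}\Bigl\{\sum_A\widehat P(A)\widehat J_k(s',A)+C_0|s-s'|\Bigr\}\qquad(s\in\mathcal S).$$
> Here $z=s+qe_L$. The maximum is over grid orders $q\in[0,U-|s|]$ and grid prices $p$ such that $(z(0),p)$ is admissible in $A$.
>
> **Acting.** Suppose that $k$ periods remain in the episode, including period $t$. Round $s_t$ down coordinatewise to $\hat s_t\in\mathcal S_\varepsilon$, and let $A_t$ be the cell of $x_t$. Take a maximizer $(\hat q_t,p_t)$ in $\widehat J_k(\hat s_t,A_t)$. Post $p_t$ and order $\min\{\hat q_t,U-|s_t|\}$.

Each $\widehat V_k$ is a minimum of $C_0$-Lipschitz functions, so it belongs to $\mathcal V$. In the $n$ recorded calibration periods, $y_t\ge U-L\ge1$, so demand is uncensored. For fixed $L,d,\alpha$, the number of arithmetic operations is polynomial in $T$.

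#### 2.2.3 The estimation procedure

Fix a cell $A$, a grid price $p$ and a grid level $u\in(0,U]$. Let $n_{A,p}(u)$ count the recorded periods with $x_t\in A$, $p_t=p$ and $y_t\ge u$. Let $\widehat F_{A,p}(u)$ be the fraction of them with $O_t<u$, or $0$ if there are none. Extend $\widehat F_{A,p}$ by giving it this value on $(u-\varepsilon,u]$.

For a grid quantity $y$, and with $u$ ranging over the grid, define
$$\widehat\ell_{A,p}(y)=\int_0^y\widehat F_{A,p},\qquad W_{A,p}(y)=\varepsilon\sum_{0<u\le y}\left(\sqrt{\frac\iota{n_{A,p}(u)+1}}+(\Lambda+\rho)\varepsilon\right),$$
$$\eta_A=\sqrt{\frac{\iota}{\lfloor n_A/|\mathcal E|\rfloor+1}}+(\Lambda+\rho)\varepsilon .$$
After calibration, $W_{A,p}(1)\le\eta_A$ for every $p\in\mathcal E$. The pair $(y,p)$ is **admissible** in $A$ if
$$p\in\mathcal E\qquad\text{or}\qquad\widehat\ell_{A,p}(y)+W_{A,p}(y)\ge2\kappa .$$

For $p\in\mathcal E$, estimate the mean by $\widehat m_{A,p}(y)=1-\widehat\ell_{A,p}(1)$. For the other prices, we follow Lemma 2.1. Set
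$$\widehat G_{A,p}(v;y)=\max_{0\le u\le y}\{vu-\widehat\ell_{A,p}(u)\},$$
$$\widehat\mu_{A,p}(\theta;y)=\frac{\widehat G_{A,p}(\kappa;y)}\kappa+\theta\bigl(\widehat G_{A,p}(\kappa;y)-2\widehat G_{A,p}(\kappa/2;y)\bigr).$$
Let $\widehat\theta_A$ minimize $|1-\widehat\ell_{A,1}(1)-\widehat\mu_{A,1}(\theta;1)|$ over $\theta\in[0,\bar\theta]$. For $p\notin\mathcal E$, let $\widehat m_{A,p}(y)$ be the projection of $\widehat\mu_{A,p}(\widehat\theta_A;y)$ onto $[0,1]$.

Finally, $\widehat B_{A,p}V(z)$ is the second line of (1), with $\widehat m_{A,p}(y)$ and $\widehat F_{A,p}$ in place of $m_{x,p}$ and $F_{x,p}$. It is a finite sum involving only grid values of $V$. The bonus is
$$\beta_{A,p}(y)=(\Gamma+10b\bar\theta^2)\bigl(W_{A,p}(y)+\eta_A\bigr).$$

#### 2.2.4 Regret upper bound

**Theorem 2.4 (Location–scale demand; proved in Appendix B).** *Run Algorithm 1 with $\mathcal E=\{1\}$ and $M=\lceil T^{1/(\nu+3)}\rceil$. For every lead time, every nondecreasing ordering cost and every instance in $\mathcal D_{\rm ls}$,*
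$$R_T\lesssim T^{\frac{\nu+2}{\nu+3}}\sqrt{\log T}.$$

### 2.3 General demand

Without (A4), the lower tail no longer determines the mean, so we calibrate every grid price.

**Theorem 2.5 (General demand; proved in Appendix B).** *Run Algorithm 1 with $\mathcal E=\mathcal P_\varepsilon$ and $M=\lceil T^{1/(\nu+4)}\rceil$. For every lead time, every nondecreasing ordering cost and every instance satisfying (A1) and (A2),*
$$R_T\lesssim T^{\frac{\nu+3}{\nu+4}}\sqrt{\log T}.$$

### 2.4 Lower bounds

Both exponents are attained already in a system with no lead time and no ordering cost.

**Theorem 2.6 (Matching lower bounds; proved in Appendix D).** *Let $L=0$, $U=1$, $\mathcal P=[3/4,1]$, $b=1$, $h=3$, $c\equiv0$, $\rho\ge4$ and $\Lambda\ge6$. There are $c_1,T_1>0$, depending only on $d$ and $\alpha$, such that every randomized learning policy satisfies, for $T\ge T_1$,*
$$\sup_{\mathcal D_{\rm ls}}R_T\ge c_1T^{\frac{\nu+2}{\nu+3}},\qquad\sup_{\mathcal D}R_T\ge c_1T^{\frac{\nu+3}{\nu+4}} .$$
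*The first bound holds for purely multiplicative demand $D=\lambda(p)\xi$, where the curve $\lambda$ is analytic and known to the firm.*

## 3 A lower bound for linear demand with a fixed cost

One might hope that additive noise and a smooth curve restore the rates of Chen et al. (2022, 2024). The next result rules this out in the simplest parametric model.

**Theorem 3.1 (Linear demand; proved in Appendix E).** *Let $d=0$, $L=0$, $U=1$, $\mathcal P=[3/4,1]$, $b=1$, $h=3$, $\rho\ge16$ and $\Lambda\ge33$. There are a fixed cost $K>0$ and a centered noise $\xi$ with the following property, for $c(q)=K\mathbb 1\{q>0\}$. For every $T\ge4096$, there are two decreasing affine functions $m_+,m_-$ such that $D=m_\pm(p)+\xi$ defines two instances in $\mathcal D_{\rm ls}$, and every randomized learning policy has*
$$R_T\ge10^{-7}\,T^{2/3}$$
*on one of them.*

Together with Theorem 2.4, this shows that linear and merely Lipschitz demand curves have the same minimax exponent in this system.

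## 4 Conclusions

For demand that is Lipschitz in the price, the minimax exponent is governed by how much the visible part of demand says about its mean. Under a location–scale law, overstocking at one price is enough, whatever the lead time and the ordering cost. Under a general law, overstocking is needed throughout the price range.

Our lower bounds use specific costs and zero lead time. They show that the exponents cannot be improved over the family of systems considered, and do not give the rate of each individual system. The sharp dependence on $L$ remains open, as does the benefit of extra smoothness for general demand laws or in the presence of contexts.

## Appendix A. Proofs for Section 2.1

We drop the subscripts when they are fixed. Condition (A1) gives
$$Q(v')-Q(v)\ge\frac{v'-v}\rho\qquad(0<v<v'<1).\tag{2}$$
Hence the mean is at distance at least $1/(2\rho)$ from both ends of the support. In particular, $m\ge1/(2\rho)$.

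**Proof of Lemma 2.1.** The concave function $u\mapsto vu-\ell(u)$ has derivative $v-F(u)$, so it is maximal at $Q(v)$. Its value there is $G(v)$, because
$$\ell(Q(v))=\int_0^v\bigl(Q(v)-Q(w)\bigr)\,dw=vQ(v)-G(v).$$
Next, $\Delta=\int_0^{\kappa/2}(Q(w+\kappa/2)-Q(w))\,dw$. By (2), this lies in $[\kappa^2/(4\rho),1]$.

Since $0\le m-G(\kappa)/\kappa\le1$, the ratio $(m-G(\kappa)/\kappa)/\Delta$ lies in $[0,\bar\theta]$. Replacing $Q$ by $\gamma+\sigma Q$ multiplies its numerator and denominator by $\sigma$. Under (A4), the ratio is therefore the same at all prices. ∎

**Proof of Lemma 2.2.** By passing through the coordinatewise minimum of two states, it suffices to treat $s\le s'$. Let $\delta=|s'-s|$. Run two systems from $s$ and $s'$ with the same contexts, prices and demands, and use primes for the second. A policy for either system can simulate the other, because the policies defining $V_k$ observe demands.

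Let $a_t$ be the stock that becomes available in period $t$, so that $y_t=I_{t-1}+a_t$ with $I_0=0$. A bar denotes a cumulative sum, equal to zero at nonpositive times. We need two facts.

The differences $O_t-O'_t$ and $I_t-I'_t$ have the sign of $y_t-y'_t$ and add up to it. Thus
$$(O_t-O'_t)^++(I_t-I'_t)^+\le(I_{t-1}-I'_{t-1})^++(a_t-a'_t)^+ .$$
Summing over $t$ gives
$$\sum_t(O_t-O'_t)^+\le\sum_t(a_t-a'_t)^+,\tag{3}$$
and the same holds with the systems exchanged.

Also, $\bar O_t=\min\{\bar O_{t-1}+D_t,\bar a_t\}$ and $I_t=\bar a_t-\bar O_t$. By induction,
$$\bar a'_t\ge\bar a_t\ \text{ for all }t\quad\Longrightarrow\quad\bar O'_t\ge\bar O_t\ \text{ and }\ I'_t-I_t\le\bar a'_t-\bar a_t\ \text{ for all }t.\tag{4}$$

Below we use the expression $\Pi_t=(p_t+b)O_t-hI_t-bD_t-c(q_t)$.

*Less stock costs little.* Let the first system copy the orders of any policy for the second. Its state is always smaller, so the orders are feasible and its holding cost is no larger. By (3), it misses at most $\delta$ units of sales. Hence $V_k(s)\ge V_k(s')-(1+b)\delta$.

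*More stock costs little.* Fix any policy for the first system. Let the second skip the first $\delta$ units ordered, so that $\bar q'_t=(\bar q_t-\delta)^+$. Then $q'_t\le q_t$, and its ordering cost is no larger. Moreover $0\le\bar a'_t-\bar a_t\le\delta$ for all $t$, and
$$\bar a'_t-\bar a_t=\delta-\min\{\delta,\bar q_{t-L}\}\qquad(t\ge L+1).\tag{5}$$

These orders are feasible. If $\bar q_t<\delta$, the second system has ordered nothing so far. Otherwise, (4) gives
$$|z'_t|=|s|+\bar q_t-\bar O'_{t-1}\le|z_t|\le U .$$
By (3), the second system misses at most $\sum_t(q_t-q'_t)\le\delta$ units of sales.

It remains to bound its extra holding cost. By (4), $I'_t-I_t\le\delta$ always. Let $t^*$ be the first $t\ge L+1$ with $D_{L+1}+\dots+D_t\ge U$, and take $t\ge t^*$.

- If $\bar q_{t-L}\ge\delta$, then $I'_t\le I_t$ by (4) and (5).
- Otherwise, the second system has received only its initial stock. This is at most $U$ and was all available by period $L+1$, so $I'_t=0$.

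The extra holding cost is therefore at most $h\delta\min\{t^*,k\}$. Each demand has conditional mean at least $1/(2\rho)$, and the sum stopped at $t^*$ is at most $U+1$. Optional stopping gives $\mathbb E\min\{t^*,k\}\le L+2\rho(U+1)$. Hence $V_k(s')\ge V_k(s)-C_0\delta$. ∎

**Proof of Lemma 2.3.** Let $y=z(0)$. If $F_p(y)\ge\tau$, take $p'=p$. Otherwise, let $p'$ be the smallest price above $p$ with $F_{p'}(y)\ge\tau$, or $p'=1$ if there is none. By (A2), $F_{p'}(y)\le\tau$.

Couple $D=Q_p(w)$ and $D'=Q_{p'}(w)$, with $w$ uniform on $(0,1)$. By (A4), $D-D'=f(D')$ for an affine function $f$. By (A3), $f$ is nonnegative on the convex hull of the support of $D'$. This interval has length at most $1$, and $m_{p'}$ is at least $1/(2\rho)$ from both of its ends. Thus $f(m_{p'})$ is at least $1/(2\rho)$ times the value of $f$ at either end, and
$$0\le D-D'\le2\rho f(m_{p'})=2\rho(m_p-m_{p'}).$$

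The leftovers under $D$ and $D'$ differ only when $D'<y$, which has probability at most $\tau$. Let $g$ be the function in (1) for the price $p$. Then
$$\begin{aligned}B_{p'}V(z)-B_pV(z)&=(p'-p)\,\mathbb E\min\{D',y\}+b(m_p-m_{p'})+\mathbb E\bigl[g((y-D')^+)-g((y-D)^+)\bigr]\\&\ge(b-2\rho\Gamma\tau)(m_p-m_{p'})=0.\qquad∎\end{aligned}$$

## Appendix B. Proofs of Theorems 2.4 and 2.5

Throughout, either (A1)–(A4) hold, or (A1) and (A2) hold and $\mathcal E=\mathcal P_\varepsilon$. If $T\le L+n$, then $R_T\lesssim L+n$, which is covered by the final bound (11). We therefore assume that calibration is completed.

### B.1 Discretization

For $V\in\mathcal V$, the realized quantity whose expectation is (1) is $\Gamma$-Lipschitz in $z$, $\Gamma$-Lipschitz in $D$, and $1$-Lipschitz in $p$. On $[0,1]$, the Wasserstein distance is at most the uniform distance between distribution functions. Hence (A2) gives
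$$|B_{x,p}V(z)-B_{x',p'}V(z')|\lesssim|z-z'|+|p-p'|+\|x-x'\|_\infty^\alpha .\tag{6}$$

Call a pair $(y,p)$ *exposing* in $A$ if $p\in\mathcal E$ or $F_{A,p}(y)\ge\tau$.

**Lemma B.1.** *For $s\in\mathcal S_\varepsilon$ and $k\ge1$,*
$$V_k(s)\le\sum_AP(A)\max_{q,p}\{-c(q)+B_{A,p}V_{k-1}(s+qe_L)\}+O(\varepsilon),$$
*where the maximum is over feasible grid orders and grid prices that give an exposing pair in $A$.*

**Proof.** Conditioning on the first period shows that
$$V_k(s)\le\mathbb E_x\sup_{q,p}\{-c(q)+B_{x,p}V_{k-1}(s+qe_L)\},$$
and $V_{k-1}\in\mathcal V$ by Lemma 2.2. Given $(x,q,p)$, make four changes in order:

1. Replace $x$ by the center of its cell.
2. Round $q$ down to the grid, which does not increase $c(q)$.
3. If $\mathcal E\ne\mathcal P_\varepsilon$, raise the price by Lemma 2.3.
4. Round the price up to the grid.

The third change loses nothing, and each of the others loses $O(\varepsilon)$ by (6). The final pair is exposing: this is automatic if $\mathcal E=\mathcal P_\varepsilon$, and follows from (A3) otherwise. ∎

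### B.2 The good event

For an episode $e$, let $\mathcal G_e$ be the event that its estimates satisfy
$$|\widehat F_{A,p}(u)-F_{A,p}(u)|\le\sqrt{\frac{\iota}{n_{A,p}(u)+1}}+\Lambda\varepsilon$$
for all cells, grid prices and grid levels. This event is determined before the episode begins.

Whether a period is counted in $n_{A,p}(u)$ is decided before its demand is drawn. In a counted period, $\mathbb 1\{O_t<u\}=\mathbb 1\{D_t<u\}$, and the conditional mean of this indicator is within $\Lambda\varepsilon$ of $F_{A,p}(u)$.

For each value $j\ge1$ of the count, the Azuma–Hoeffding inequality bounds the failure probability by $2e^{-2j\iota/(j+1)}\le2e^{-\iota}$. The case $j=0$ is trivial because $\iota\ge1$. A union bound over at most $N\cdot2M\cdot UM\cdot T$ cases gives
$$\mathbb P(\mathcal G_e^c)\le1/T.\tag{7}$$

**Lemma B.2.** *On $\mathcal G_e$, every exposing grid pair is admissible. Moreover, if $z\in\mathcal S_\varepsilon$ and $(z(0),p)$ is admissible in $A$, then for every $V\in\mathcal V$,*
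$$|\widehat B_{A,p}V(z)-B_{A,p}V(z)|\le\beta_{A,p}(z(0)).$$

**Proof.** Fix $A$, $p$ and a grid quantity $y$, and write $W=W_{A,p}(y)$. Since $F$ is $\rho$-Lipschitz,
$$\int_0^y|\widehat F-F|\le W,\qquad\text{and hence}\qquad\sup_{u\le y}|\widehat\ell(u)-\ell(u)|\le W.\tag{8}$$
If $F(y)\ge\tau$, then
$$\widehat\ell(y)+W\ge\ell(y)\ge\int_0^{\tau/\rho}(\tau-\rho v)\,dv=2\kappa .$$
This proves the first claim.

For the second claim, by (1) and (8), it suffices to show that every admissible pair satisfies
$$|\widehat m_{A,p}(y)-m_{A,p}|\le10\bar\theta^2(W+\eta_A).\tag{9}$$
If $p\in\mathcal E$, the error is at most $\eta_A$, because $m=1-\ell(1)$. Suppose now that $p\notin\mathcal E$, so that (A4) holds.

Put $\mu_{A,p}(\theta)=G_{A,p}(\kappa)/\kappa+\theta\Delta_{A,p}$. Whenever $F_{A,p}(y)\ge\kappa$, the maxima in Lemma 2.1 for $v=\kappa$ and $v=\kappa/2$ are attained in $[0,y]$. By (8), each $\widehat G$ then has error at most $W$, and so
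$$\sup_{\theta\in[0,\bar\theta]}|\widehat\mu_{A,p}(\theta;y)-\mu_{A,p}(\theta)|\le(1/\kappa+3\bar\theta)W\le4\bar\theta W.\tag{10}$$
This bound holds for any grid pair with $F_{A,p}(y)\ge\kappa$, and in particular for price $1$ and level $1$. The function $1-\widehat\ell_{A,1}(1)-\widehat\mu_{A,1}(\theta;1)$ is therefore uniformly within $5\bar\theta\eta_A$ of $(\theta_A-\theta)\Delta_{A,1}$. The definition of $\widehat\theta_A$ gives $|\widehat\theta_A-\theta_A|\Delta_{A,1}\le10\bar\theta\eta_A$, and hence
$$|\widehat\theta_A-\theta_A|\le10\bar\theta^2\eta_A .$$

If $W>\kappa/2$, then (9) holds because its left side is at most $1$. Otherwise, admissibility gives $\ell(y)\ge2\kappa-2W\ge\kappa$. This implies $F(y)\ge\kappa$, since $\ell(y)\le F(y)$ for $y\le1$ and $F(y)=1$ for $y>1$. By (10) and $\Delta_{A,p}\le1$, the error in (9) is at most $4\bar\theta W+10\bar\theta^2\eta_A$. ∎

### B.3 Regret within an episode

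Let $\delta=\sum_A|\widehat P(A)-P(A)|$ and $\zeta=\varepsilon+\delta\sqrt\iota$. Write $\hat z_t=\hat s_t+\hat q_te_L$ and $\beta_t=\beta_{A_t,p_t}(\hat z_t(0))$. Let $\mathbb E_e$ denote expectation given the history before episode $e$.

**Lemma B.3.** *Suppose that episode $e$ has length $k_e$ and starts from the state $s^e$. On $\mathcal G_e$,*
$$V_{k_e}(s^e)-\mathbb E_e\sum_{t\in e}\Pi_t\le O(k_e\zeta)+2\,\mathbb E_e\sum_{t\in e}\beta_t .$$

**Proof.** Every bonus is $O(\sqrt\iota)$, and $\widehat V_{k-1}\in\mathcal V$. By Lemma B.2, it follows that $|\widehat J_k(s,A)-\widehat V_{k-1}(0)|\lesssim\sqrt\iota$. Therefore, replacing $\widehat P$ by $P$ in $\sum_A\widehat P(A)\widehat J_k(s,A)$ changes this sum by $O(\delta\sqrt\iota)$.

*Optimism.* We claim that $\widehat V_k\ge V_k-C_2k\zeta$ on $\mathcal S$, for a constant $C_2\lesssim1$. This is true for $k=0$. Assume it for $k-1$. The operator $B_{A,p}$ is monotone and commutes with adding constants. Lemmas B.1 and B.2 then give, at every grid state $s'$,
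$$V_k(s')\le\sum_A\widehat P(A)\widehat J_k(s',A)+C_2(k-1)\zeta+O(\zeta).$$
The last term does not depend on $C_2$ or $k$, so it is at most $C_2\zeta$ for a suitable $C_2$. Since $V_k\in\mathcal V$, every state $s$ satisfies
$$\widehat V_k(s)\ge\min_{s'}\{V_k(s')+C_0|s-s'|\}-C_2k\zeta\ge V_k(s)-C_2k\zeta .$$

*One step.* Consider a period $t$ with $k$ periods remaining. Taking $s'=\hat s_t$ in the definition of $\widehat V_k$ gives
$$\widehat V_k(s_t)\le\sum_AP(A)\widehat J_k(\hat s_t,A)+O(\zeta).$$
The sum is the expectation of $\widehat J_k(\hat s_t,A_t)$ given the history before period $t$. Also $q_t\le\hat q_t$ and $|z_t-\hat z_t|\le2(L+1)\varepsilon$. By Lemma B.2 and (6),
$$\widehat J_k(\hat s_t,A_t)\le-c(q_t)+B_{x_t,p_t}\widehat V_{k-1}(z_t)+2\beta_t+O(\varepsilon).$$
Consequently,
$$\mathbb E_e\widehat V_k(s_t)\le\mathbb E_e\bigl[\Pi_t+\widehat V_{k-1}(s_{t+1})+2\beta_t\bigr]+O(\zeta).$$
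Sum this over the episode and apply optimism at its first period. ∎

### B.4 Summing over episodes

The profit in one period is at most $1$ and is $O(1)$ in absolute value. Splitting the benchmark's horizon at the episode boundaries and using Lemma 2.2 gives
$$V_T(0)\le L+n+\sum_e\sup_sV_{k_e}(s)\le L+n+\sum_e\bigl(V_{k_e}(s^e)+2C_0U\bigr).$$
There are at most $T/M+1$ episodes. By (7), the events $\mathcal G_e^c$ contribute $O(1)$ in total. Lemma B.3 therefore yields
$$R_T\lesssim L+n+T\varepsilon+T\sqrt\iota\,\mathbb E\delta+\mathbb E\sum_t\bigl(\eta_{A_t}+W_{A_t,p_t}(\hat z_t(0))\bigr),$$
where the sum is over the periods after calibration.

The count $n_A$ is binomial with parameters $n$ and $P(A)$. Thus
$$\mathbb E\delta\le\sum_A\sqrt{P(A)/n}\le\sqrt{N/n}\le\varepsilon .$$
Also $\lfloor n_A/|\mathcal E|\rfloor+1\ge(n_A+1)/|\mathcal E|$, and $\mathbb E[1/(n_A+1)]\le1/(nP(A))$ when $P(A)>0$. By Jensen's inequality,
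$$\mathbb E\eta_{A_t}\le\sum_A\sqrt{\iota|\mathcal E|P(A)/n}+(\Lambda+\rho)\varepsilon\lesssim\varepsilon\sqrt\iota .$$

For the widths, note that $y_t\ge\hat z_t(0)$. This is clear for $L\ge1$. For $L=0$, it follows from $y_t=\min\{s_t+\hat q_t,U\}$. Hence every level that contributes to the width in period $t$ is observed in that period.

Fix $(A,p,u)$, and let $T_{A,p}$ be the number of periods after calibration with cell $A$ and price $p$. The $i$-th time that $(A,p,u)$ contributes, the count used by the algorithm is at least $i-M$. The corresponding terms $(n_{A,p}(u)+1)^{-1/2}$ thus add up to at most $M+2\sqrt{T_{A,p}}$. There are at most $U/\varepsilon$ levels, each with weight $\varepsilon$, and at most $2NM$ pairs $(A,p)$. By Cauchy–Schwarz,
$$\sum_tW_{A_t,p_t}(\hat z_t(0))\lesssim T\varepsilon+\sqrt\iota\bigl(NM^2+\sqrt{NMT}\bigr).$$

Since $N\le2^dM^\nu$, we obtain
$$R_T\lesssim|\mathcal E|M^{\nu+2}+\sqrt\iota\Bigl(\frac TM+M^{\nu+2}+\sqrt{M^{\nu+1}T}\Bigr).\tag{11}$$
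In both theorems, $\iota\lesssim\log T$. Taking $|\mathcal E|=1$ and $M=\lceil T^{1/(\nu+3)}\rceil$ proves Theorem 2.4. Taking $|\mathcal E|\le2M$ and $M=\lceil T^{1/(\nu+4)}\rceil$ proves Theorem 2.5. ∎

## Appendix C. A testing lemma

Shifted densities of bounded support have infinite relative entropy, so we use the Hellinger distance. A related chain rule appears in Foster et al. (2024). The version below has a short direct proof.

Fix a learning policy, a sequence of contexts, and two demand models with expectations $\mathbb E$ and $\mathbb E'$. Let $H_t$ be one minus the Hellinger affinity between the two laws of $O_t$ given $(x_t,p_t,y_t)$. By data processing, $H_t$ is at most the same quantity for $D_t$. Put $Z=\sum_tH_t$.

**Lemma C.1.** *Every function $f$ of the observed history with values in $[0,1]$ satisfies*
$$\mathbb E'f\le\mathbb Ef+\tfrac15+50\,\mathbb EZ .$$

**Proof.** Condition on the policy's random seed, so that $H_t$ is determined before $O_t$ is seen. Stop the interaction just before the first observation that would make $\sum_tH_t$ exceed the budget $1/50$.

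We claim that, when a budget $r$ remains, the two laws of the rest of the stopped interaction have affinity at least $1-r$. If the interaction stops now, the affinity is $1$. Otherwise $H_t\le r$, and by backward induction the affinity is at least $(1-H_t)(1-r+H_t)\ge1-r$.

The stopped histories are therefore within total variation distance $\sqrt{1-(49/50)^2}<1/5$. The function $\tilde f=\max\{f,\mathbb 1\{Z>1/50\}\}$ depends only on the stopped history. Hence
$$\mathbb E'f\le\mathbb E'\tilde f\le\mathbb E\tilde f+\tfrac15\le\mathbb Ef+\mathbb P(Z>1/50)+\tfrac15 .$$
Apply Markov's inequality and average over the seed. ∎

## Appendix D. Proof of Theorem 2.6

### D.1 A flat profit curve with a hidden upper tail

Let $\Psi_0$ be the uniform distribution function on $[1/2,1]$, and let $\chi(u)=(1/10-|u-9/10|)^+$. For $|a|\le1/16$, the function $\Psi_a=\Psi_0+a\chi$ is a distribution function. It agrees with $\Psi_0$ below $4/5$, and its mean is $3/4-a/100$. One minus its affinity with $\Psi_0$ equals
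$$\tfrac15\Bigl(2-\sqrt{1+a/2}-\sqrt{1-a/2}\Bigr)\le a^2/20.\tag{12}$$

Under $\Psi_0$, the expected profit at price $p$ and stock $u$ is $(p+1)u-(p+4)\int_0^u\Psi_0-3/4$. It is concave in $u$. Its maximizer and maximum are
$$u^*(p)=\frac12+\frac{p+1}{2(p+4)}\in[0.68,0.7],\qquad\psi(p)=\frac p2-\frac14+\frac{(p+1)^2}{4(p+4)} .$$
Here $\psi(3/4)=87/304$, $\psi(1)=9/20$ and $\psi'=u^*-(u^*-1/2)^2\in[0.65,0.66]$. Thus $1.4\le\psi'/\psi\le2.4$.

Define $r^*=\psi(3/4)$ and $\lambda(p)=r^*/\psi(p)$. The analytic function $\lambda$ decreases from $1$ to $\lambda(1)\in[0.63,0.64]$. Our instances have uniform contexts and
$$F_{x,p}(y)=\Psi_{a(x,p)}\bigl(y/\lambda(p)\bigr),$$
for a function $a$ chosen below.

Say that $(y,p)$ *overstocks* if $y>\frac45\lambda(p)$. If it does not, the law of sales does not depend on $a$. The expected profit $r_{x,p}(y)$ satisfies
$$r_{x,p}(y)\le r^*+\frac{\lambda(p)a(x,p)}{100}-\frac1{40}\mathbb 1\{(y,p)\text{ overstocks}\},\tag{13}$$
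with equality at $y=\lambda(p)u^*(p)$.

To check this, write $u=y/\lambda(p)$. The perturbation adds $\lambda a\bigl(1/100-(p+4)\int_0^u\chi\bigr)$ to the profit, and the integral vanishes for $u\le4/5$. For $u>4/5$, the unperturbed profit is at most $r^*-\lambda(p+4)(4/5-u^*)^2\le r^*-0.0475\lambda$. The integral term adds at most $5\lambda|a|/100\le0.0032\lambda$. Finally, $0.63\,(0.0475-0.0032)>1/40$.

### D.2 The alternatives

Fix an integer $M\ge2$ and put $\varepsilon=1/(8M)$. We use $J$ functions $a_1,\dots,a_J$ of the price and a partition $\mathcal P_1,\dots,\mathcal P_J$ of $\mathcal P$.

- *Multiplicative case.* Take $J=2$, $a_1\equiv\varepsilon$ and $a_2\equiv-\varepsilon$. Let $\mathcal P_1=\{\lambda\ge0.82\}$ and $\mathcal P_2=\mathcal P\setminus\mathcal P_1$.
- *General case.* Take $J=M$. Let the $\mathcal P_j$ be intervals of length $1/(4M)$, and let $a_j(p)$ be the distance from $p$ to $\mathbb R\setminus\mathcal P_j$.

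In both cases, $a_j$ is $1$-Lipschitz, $|a_j|\le\varepsilon$, and
$$\sum_ja_j(p)^2\le2\varepsilon^2,\qquad\max_{\mathcal P}(\lambda a_j)-\lambda(p)a_j(p)\ge\varepsilon/6\quad\text{for }p\notin\mathcal P_j.\tag{14}$$
Set $a_0\equiv0$.

Partition $[0,1]^d$ into $k^d$ equal cubes, where $k=\lfloor M^{1/\alpha}\rfloor$. For each cube $A$, let $\varphi_A(x)=\min\{1,4k\operatorname{dist}_\infty(x,\mathbb R^d\setminus A)\}$. The *core* $\{\varphi_A=1\}$ has probability $(2k)^{-d}$. For $d=0$, there is one cube and $\varphi_A=1$. Given labels $\omega_A\in\{0,\dots,J\}$, define
$$a(x,p)=\sum_A\varphi_A(x)\,a_{\omega_A}(p).$$

We verify the assumptions. The densities are at most $(2+1/16)/0.63<4$. Next,
$$|a(x,p)-a(x',p)|\le2\varepsilon\,(4k\|x-x'\|_\infty)^\alpha\le\|x-x'\|_\infty^\alpha .$$
With $u=y/\lambda(p)$, the absolutely continuous map $p\mapsto F_{x,p}(y)$ has derivative
$$\Psi_a'(u)\,u\,\frac{\psi'(p)}{\psi(p)}+\partial_pa(x,p)\,\chi(u).$$
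The second term is at most $1/10$ in absolute value. It vanishes outside $[4/5,1]$, and on that interval the first term exceeds $2$. The derivative therefore lies in $[0,6]$, which proves (A1)–(A3). In the multiplicative case, $a$ does not depend on $p$, so (A4) holds as well.

### D.3 The regret

Consider the policy that maximizes $\lambda(p)a(x_t,p)$ and orders up to $\lambda(p)u^*(p)$. Its stock levels exceed $0.4$ and its leftovers are at most $0.2$, so it is feasible. By (13), it earns $\max_{y,p}r_{x_t,p}(y)$ in expectation in every period. The regret is thus at least the expected sum of the nonnegative gaps
$$\max_{y,p}r_{x_t,p}(y)-r_{x_t,p_t}(y_t).$$
By (13), the gap is at least $1/40$ in an overstocked period. By (14), it is at least $\varepsilon/600$ if $x_t$ is in the core of $A$, $\omega_A=j\ge1$ and $p_t\notin\mathcal P_j$.

Condition on the contexts. Fix a cube $A$ whose core is visited $n_A\ge1$ times, and fix all the other labels. Let $\mathbb E_j$ be the expectation when $\omega_A=j$, and let $R^{(j)}$ be the corresponding expected sum of gaps over the periods with $x_t\in A$. Let $f_j$ be the fraction of core visits in which $p_t\in\mathcal P_j$.

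Let $Z_j$ be the variable of Lemma C.1 for the labels $0$ and $j$. Only overstocked periods with $x_t\in A$ contribute to it. By (12) and (14),
$$\sum_j\mathbb E_0Z_j\le\frac{2\varepsilon^2}{20}\cdot40R^{(0)}=4\varepsilon^2R^{(0)}.$$
Since $\sum_jf_j=1$, Lemma C.1 gives
$$\frac1J\sum_j\mathbb E_jf_j\le\frac1J+\frac15+\frac{200\,\varepsilon^2R^{(0)}}J .$$
If $R^{(0)}\le J/(2000\varepsilon^2)$, the right side is at most $4/5$, and then $\frac1J\sum_{j\ge1}R^{(j)}\ge\varepsilon n_A/3000$. In all cases,
$$R^{(0)}+\frac1J\sum_{j\ge1}R^{(j)}\ge\frac1{3000}\min\Bigl\{\frac J{\varepsilon^2},\varepsilon n_A\Bigr\}.$$

Draw the labels independently, each equal to $0$ with probability $1/2$ and otherwise uniform on $\{1,\dots,J\}$. If $T(2k)^{-d}\ge8$, Chebyshev's inequality gives $n_A\ge T(2k)^{-d}/2$ with probability at least $1/2$. Summing over the cubes, the average regret is at least
$$\frac1{12000}\min\Bigl\{\frac{k^dJ}{\varepsilon^2},\frac{\varepsilon T}{2^{d+1}}\Bigr\}.$$
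Now $2^{-d}M^\nu\le k^d\le M^\nu$. Choose $M=\lceil T^{1/(\nu+3)}\rceil$ in the multiplicative case and $M=\lceil T^{1/(\nu+4)}\rceil$ in the general case. For large $T$, the condition $T(2k)^{-d}\ge8$ holds and both terms in the minimum have order $T/M$. This proves both bounds. ∎

## Appendix E. Proof of Theorem 3.1

### E.1 The instances

Let $\xi$ have density $f_\xi(v)=16\cos^2(8\pi v)$ on $[-1/16,1/16]$. Put $\varepsilon=T^{-1/3}\le1/16$ and
$$m_\pm(p)=\frac{15}{16}-(2\mp\varepsilon)\Bigl(p-\frac34\Bigr).$$
Then $m_\pm(1)=7/16\pm\varepsilon/4$, and demand always lies in $(1/4,1]$. Conditions (A1)–(A4) hold with $\rho=16$ and $\Lambda=33$.

Define
$$\psi(p)=\max_{u\in\mathbb R}\bigl\{(1+p)u-(2+p)\,\mathbb E(u-\xi)^+\bigr\}.$$
For fixed $u$, the expression in braces has derivative $\mathbb E\min\{u,\xi\}\le0$ in $p$. Hence $\psi$ is nonincreasing. At $p=3/4$, the maximum is attained at some $u_0\in[-1/16,1/16]$, and $\psi(3/4)\ge-7/64$. The fixed cost is
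$$K=\frac{45}{64}+\frac7{16}+\psi(3/4)>0 .$$
It does not depend on $T$.

### E.2 Accounting for the profit

Fix a sign and write $m=m_\pm$. Define the surplus of a policy as $\mathbb E\sum_t\Pi_t+Tm(1)$. Never ordering and always posting price $1$ has surplus zero. Put
$$Y_t=2q_t-K\mathbb 1\{q_t>0\}-(1-p_t)O_t-3I_t-\bigl(D_t-m(1)\bigr).$$
Since $\sum_tq_t-\sum_tO_t=I_T$, the surplus equals $\mathbb E\bigl[\sum_tY_t-2I_T\bigr]$.

In a period with no order, $m(p_t)\ge m(1)$ shows that the conditional mean of $Y_t$ is at most that of $-3I_t$.

In a period with an order, use $q_t\le y_t$ and write $y_t=m(p_t)+u$. The conditional mean of $Y_t$ is then at most
$$p_tm(p_t)+m(1)-K+\psi(p_t)\le\pm\frac\varepsilon4-\frac12\Bigl(p_t-\frac34\Bigr).\tag{15}$$
Here we used $(pm(p))'\le\frac{15}{16}-\frac{31}{16}\cdot\frac34<-\frac12$. The conditional mean equals $\pm\varepsilon/4$ if $I_{t-1}=0$, $p_t=3/4$ and $y_t=15/16+u_0$.

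Let $N_o$ be the number of orders, and set
$$X=\frac12\sum_{t:\,q_t>0}\Bigl(p_t-\frac34\Bigr)+3\sum_{t:\,q_t=0}I_t .$$
We have shown that every policy has surplus at most $\pm\frac\varepsilon4\mathbb E_\pm N_o-\mathbb E_\pm X$.

Under $m_+$, consider the following two-period cycle. Order up to $15/16+u_0$ and post $3/4$, which leaves at most $1/8$. Then post $1$ without ordering, which sells the remainder and gives $Y_t$ mean zero. Repeating the cycle, and staying idle in the last period if $T$ is odd, yields surplus $\lfloor T/2\rfloor\varepsilon/4$. Under $m_-$, the optimal surplus is at least zero. The two regrets therefore satisfy
$$R_-\ge\frac\varepsilon4\,\mathbb E_-N_o+\mathbb E_-X,\qquad R_+\ge\frac\varepsilon4\bigl(\lfloor T/2\rfloor-\mathbb E_+N_o\bigr).\tag{16}$$

### E.3 Information is paid for by $X$

We have $\int\bigl((\sqrt{f_\xi})'\bigr)^2=64\pi^2$. A shift by $v$ therefore reduces the affinity by at most $32\pi^2v^2$. At price $p$, the two demand laws differ by a shift of $2\varepsilon(p-3/4)$, so
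$$H_t\le128\pi^2\varepsilon^2\Bigl(p_t-\frac34\Bigr)^2\le32\pi^2\varepsilon^2\Bigl(p_t-\frac34\Bigr)\le8\pi^2\varepsilon^2 .$$
In periods with an order, we use the middle bound.

In a period with no order, $y_t=I_{t-1}$. If $I_{t-1}\le1/4$, the stock sells out under both models and $H_t=0$. If $I_{t-1}>1/4$, we charge $8\pi^2\varepsilon^2$ to period $t-1$, where there are two cases.

- If there was no order in period $t-1$, then $1\le4I_{t-1}$.
- If there was an order, then $D_{t-1}<3/4$. Since $D_{t-1}\ge\frac78-\frac{33}{16}(p_{t-1}-\frac34)$, it follows that $1\le17(p_{t-1}-\frac34)$.

Thus, almost surely,
$$Z\le\pi^2\varepsilon^2\Bigl[168\sum_{t:\,q_t>0}\Bigl(p_t-\frac34\Bigr)+32\sum_{t:\,q_t=0}I_t\Bigr]\le3400\,\varepsilon^2X .$$

Apply Lemma C.1 with $f=N_o/T$. By (16),
$$\frac{\mathbb E_+N_o}T\le\frac{4R_-}{\varepsilon T}+\frac15+170000\,\varepsilon^2R_-=\frac15+170004\,\frac{R_-}{T^{2/3}} .$$
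If $R_-\le10^{-7}T^{2/3}$, the right side is less than $1/4$. Then (16) gives $R_+\ge\frac\varepsilon4(\lfloor T/2\rfloor-T/4)\ge T^{2/3}/20$. ∎
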